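\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cb}{c_2}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rank}{rank}

\title{The gap between subgraph complementation number and minimum rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subgraph complementation number $\cb(G)$ is the least number of cliques whose edge sets sum to $E(G)$ modulo 2. Buchanan, Purcell, and Rombach proved that it equals either the minimum rank $\mr(G)$ of $G$ over $\F$ or $\mr(G)+1$. We determine how often the second case occurs, how hard it is to recognize, and how large an induced subgraph is needed to witness it. Among the labeled graphs on $n$ vertices whose adjacency matrix has rank $k>0$ over $\F$, the proportion with $\cb(G)=\mr(G)+1$ is $\exp(-\kappa 2^{\,n-\binom{n-k+1}{2}})+o(1)$, uniformly in $k$, where $\kappa=\prod_{i\geq1}(1-4^{-i})^{-1}$. Deciding whether $\cb(G)=\mr(G)$ is NP-complete, even for bipartite graphs of bounded degree whose minimum rank is known. Finally, for even $k\geq4$, the largest minimal forbidden induced subgraphs for $\cb(G)\leq k$ have exactly $3k$ vertices, and we find all of them. This disproves the conjectured bound of $2k+2$.
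\end{abstract}

\section{Introduction}

A {\em subgraph complementation} exchanges the edges and non-edges inside a chosen set of vertices. Every graph $G$ can be built from an edgeless graph by such steps, and the least number of steps required is the {\em subgraph complementation number} $\cb(G)$, also called the Boolean dimension of $G$~\cite{PST}. A symmetric matrix over $\F$ {\em fits} $G$ if it agrees with the adjacency matrix off the diagonal, and the {\em minimum rank} $\mr(G)$ is the least rank of such a matrix. Each complementation adds a matrix of rank at most one, so $\mr(G)\leq\cb(G)$.

Buchanan, Purcell, and Rombach~\cite{BPR} proved that $\cb(G)\leq\mr(G)+1$; see also Pouzet, Si Kaddour, and Thatte~\cite{PST}. We call $G$ {\em exceptional} if $\cb(G)=\mr(G)+1$. The main theorem of~\cite{BPR} gives several equivalent conditions for a graph with an edge to be exceptional. One of them is that the adjacency matrix has smaller rank than each of the other $2^n-1$ matrices which fit $G$. These conditions all refer to the optimum of a search problem, and they do not say which graphs satisfy them. We sharpen the theorem in three ways.

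First, we show that the order $n$ of a graph and the rank $k$ of its adjacency matrix almost always decide whether it is exceptional. By Theorem~\ref{thm:law}, the proportion of exceptional graphs with these parameters is
\[
\exp\Bigl(-\kappa\, 2^{\,n-\binom{n-k+1}{2}}\Bigr)+o(1),\qquad \kappa=\prod_{i\geq1}\frac1{1-4^{-i}}=1.452\ldots,
\]
over the whole range of $k$. Thus the proportion drops from 1 to 0 as $k$ passes $n-\sqrt{2n}+O(1)$. The equation $\binom{n-k+1}{2}=n$ is known in factor analysis as the Ledermann bound. Bekker and ten Berge~\cite{BtB} proved that, below this bound, the diagonal of a generic real positive semidefinite matrix of rank $k$ is determined by its other entries. Our theorem is a binary counterpart. Over $\F$, the closest result we know is that the average minimum rank of a graph is $(1-o(1))n$, due to Friedland and Loewy~\cite{FL}.

Second, we show in Theorem~\ref{thm:hard} that recognizing exceptional graphs is coNP-complete. Hence no condition with polynomial-time checkable certificates can be added to the list in~\cite{BPR} unless $\mathrm{NP}=\mathrm{coNP}$. Rank minimization over finite fields is known to be hard when off-diagonal entries may be left free~\cite{Peeters}. With only the diagonal free, Kogan~\cite{Kogan} gave a polynomial algorithm for each fixed target rank. We observe that time $2^{\mr(G)}n^{O(1)}$ suffices, and our reduction shows that the exponent is optimal up to a constant factor under the Exponential Time Hypothesis.

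Third, it was shown in~\cite{BPR} that the property $\cb(G)\leq k$ has finitely many minimal forbidden induced subgraphs, as Ding and Kotlov~\cite{DK} had shown for minimum rank. The proof in~\cite{BPR} gives no bound on their order, and the bound $2k+2$ was conjectured there. Exceptional graphs affect this question precisely when $k$ is even. For every even $k\geq4$, Theorem~\ref{thm:forb} shows that the correct bound is $3k$ and describes the graphs attaining it.

Section~\ref{sec:def} fixes notation. In Section~\ref{sec:diag}, we bound the effect of a change of diagonal on the rank. Sections~\ref{sec:law}, \ref{sec:hard}, and~\ref{sec:forb} prove the three results in turn and can be read independently of one another.

\section{Definitions and notation}\label{sec:def}

Graphs are finite and simple. A graph $G$ has vertex set $V$, order $n$, and adjacency matrix $A=A(G)$, and it is {\em nonempty} if it has an edge. All ranks are taken over $\F$. A symmetric matrix with zero diagonal is {\em alternating}. Such a matrix has even rank, and two alternating matrices of the same size and rank are congruent. The {\em rank of $G$} is the rank of $A$. To {\em triple} a vertex is to replace it by three pairwise nonadjacent vertices with its neighborhood.

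For $S\subseteq V$, let $I_S$ be the diagonal matrix with ones exactly at $S$. The matrices which fit $G$ are then the matrices $A+I_S$. For a symmetric matrix $M$ indexed by $V$, we write $M[S]$ for the principal submatrix on $S$ and $M-v$ for $M[V\setminus\{v\}]$. When $M$ is understood, $\rho(W)$ denotes the rank of its rows indexed by $W$, and
\[\sigma(W)=|W|-2\rho(W).\]
We call $W$ {\em rigid} if $\sigma(W')<\sigma(W)$ for every proper subset $W'$ of $W$. For example, the empty set is rigid, and so is a set indexing three equal rows.

\section{Changing the diagonal}\label{sec:diag}

We use the theorem of Buchanan, Purcell, and Rombach in the following form.

\begin{thm}\label{thm:bpr}{\rm\cite{BPR}}
Every graph satisfies $\mr(G)\leq\cb(G)\leq\mr(G)+1$. A nonempty graph is exceptional if and only if $\rank(A+I_S)>\rank A$ for every nonempty $S\subseteq V$.
\end{thm}

We begin with a necessary condition.

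\begin{prop}\label{prop:two}
If the row space of $A$ contains a vector of weight 1 or 2, then $G$ is not exceptional.
\end{prop}

\begin{proof}
Let $c=Ay$ be such a vector. The columns of $A+cc^T$ lie in the column space of $A$, so $\rank(A+cc^T)\leq\rank A$. This settles weight 1. If $c=e_u+e_v$, put $R=I+ye_v^T$. Since $y^Tc=y^TAy=0$, we have
\[R^T(A+cc^T)R=A+ce_v^T+e_vc^T+cc^T=A+I_{\{u,v\}},\]
and this matrix has rank at most $\rank A$.
\end{proof}

In particular, a graph with a vertex of degree 1 or 2 is never exceptional. The next two lemmas lead to sufficient conditions.

\begin{lemma}\label{lem:syl}
Let $M$ be symmetric, let $U$ have $s$ columns, and let $\delta=\rank[M\ U]-\rank M$. Then $\rank(M+UU^T)\geq\rank M+2\delta-s$.
\end{lemma}

\begin{proof}
Write $M=XY^T$, where $X$ and $Y$ have $r=\rank M$ columns. By symmetry, both have the same column space as $M$. Thus $[X\ U]$ and $[Y\ U]$ have $r+s$ columns and rank $r+\delta$. Apply Sylvester's rank inequality to $M+UU^T=[X\ U][Y\ U]^T$.
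\end{proof}

\begin{lemma}\label{lem:rigid}
Let $M$ be a symmetric matrix indexed by $V$, and let $S,W\subseteq V$. Then
\begin{equation}\label{eq:rigid}
\rank(M+I_S)\geq\rank(M+I_{S\setminus W})+\sigma(W)-\sigma(W\setminus S).
\end{equation}
If $v\notin S\cup W$ and row $v$ of $M$ is in the span of the rows indexed by $W$, then the left side may be replaced by $\rank((M+I_S)-v)$.
\end{lemma}

\begin{proof}
Put $R=S\cap W$ and $M'=M+I_{S\setminus W}$, and let $\rho'$ be the row rank function of $M'$. It agrees with $\rho$ on subsets of $W$. Apply Lemma~\ref{lem:syl} to $M'$ and the columns $e_u$, $u\in R$. By submodularity,
\[\delta=|R|+\rho'(V\setminus R)-\rho'(V)\geq|R|+\rho(W\setminus R)-\rho(W),\]
which gives~\eqref{eq:rigid}. For the second statement, apply~\eqref{eq:rigid} to $M-v$. In both $M$ and $M'$, row $v$ and column $v$ are combinations of the other rows and columns. Deleting them therefore changes neither $\rank M'$ nor the values of $\sigma$ on subsets of $W$.
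\end{proof}

It follows that a matrix of minimum rank fitting $G$ has zero diagonal on every set which is rigid for $A$. Rigidity is modeled on the identifiability condition of Anderson and Rubin~\cite{AR}, which asks for two disjoint bases among the rows remaining after any one row is deleted.

\begin{ex}\label{ex:triple}
Let $H$ have order $k$ and rank $k>0$, and let $G$ be obtained by tripling every vertex of $H$. Each triple is rigid, so $A(G)$ is the only matrix of minimum rank which fits $G$. Thus $\cb(G)=k+1$. For any vertex $v$, the graph $G-v$ still has rank $k$. Since $A(H)$ is invertible, the row space of $A(G-v)$ contains the indicator vector of the two remaining copies of $v$. By Proposition~\ref{prop:two}, $\cb(G-v)=\mr(G-v)\leq k$.
\end{ex}

\section{Graphs of given order and rank}\label{sec:law}

This section is devoted to the following theorem.

\begin{thm}\label{thm:law}
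Let $k$ be even, $2\leq k\leq n$, and let $G$ be uniformly random among the graphs of rank $k$ on a fixed set of $n$ vertices. As $n\to\infty$, uniformly in $k$,
\[\Pr\bigl(\cb(G)=\mr(G)+1\bigr)=\exp\Bigl(-\kappa\,2^{\,n-\binom{n-k+1}{2}}\Bigr)+o(1),\]
where $\kappa=\prod_{i\geq1}(1-4^{-i})^{-1}$.
\end{thm}

We first replace $A$ by a matrix with independent entries, in which the nullity of $A+I_S$ follows a Markov chain as $S$ grows. We then count the sets $S$ for which this nullity equals that of $A$.

\subsection{A Markov chain for the nullity}

Put $t=n-k$, and let $Q$ be a set of $t$ new indices. Let $\Omega$ be uniformly random among the alternating matrices on $V\cup Q$ with $\Omega[Q]=0$, and let $\mathcal N$ be the event that $\Omega$ is invertible. For $S\subseteq V$, let $\nu(S)$ be the nullity of
\[\Gamma_S=(\Omega+I_S)[S\cup Q].\]
Thus $\nu(\emptyset)=t$. The identity in the next lemma is a form of the invariance of nullity under principal pivots; see~\cite{BH}.

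\begin{lemma}\label{lem:model}
We have $\Pr(\mathcal N)\geq1/16$. Conditional on $\mathcal N$, the matrix $A=\Omega^{-1}[V]$ is a uniformly random alternating matrix of rank $k$, and $A+I_S$ has nullity $\nu(S)$ for every $S\subseteq V$.
\end{lemma}

\begin{proof}
Let $X$ be the $V\times Q$ block of $\Omega$. Then $\Omega$ is invertible if $X$ has rank $t$ and the form $\Omega[V]$ is nondegenerate on the $k$-dimensional space $\ker X^T$. The first condition, and the second given the first, each have probability at least $\prod_{i\geq1}(1-2^{-i})>1/4$.

Assume $\mathcal N$. The inverse of an alternating matrix is alternating. Extend $x\in\F^V$ by zeros on $Q$, and put $y=\Omega^{-1}x$. Then $(A+I_S)x=0$ if and only if $y$ vanishes on $V\setminus S$ and agrees with $x=\Omega y$ on $S$. Together with the vanishing of $\Omega y$ on $Q$, this says that $y$ is a vector of $\ker\Gamma_S$ extended by zeros. Hence $A+I_S$ has nullity $\nu(S)$, and $A$ has rank $k$. Finally, the law of $\Omega$ is invariant under changes of basis of $\F^V$, so the law of $A$ is invariant under congruence, and is therefore uniform.
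\end{proof}

From now on, we condition on $\mathcal N$ only when we say so. Adding a vertex to $S$ borders $\Gamma_S$ with a new uniformly random column $c$ and a diagonal entry 1. Let $\nu(S)=j$. With probability $1-2^{-j}$, the vector $c$ is outside the column space of $\Gamma_S$, and the nullity falls by one. Otherwise $c=\Gamma_Sy$, where $y$ may be taken uniformly random. The nullity then rises by one if $y^T\Gamma_Sy=\sum_{v\in S}y_v$ equals 1, and is unchanged if not. So, for nonempty $S$, the nullity moves according to the transition probabilities
\[P(j,j-1)=1-2^{-j},\qquad P(j,j)=P(j,j+1)=2^{-j-1}.\]
This is the classical bordering recursion for symmetric matrices~\cite{Mac}. The step from $S=\emptyset$ differs only in that the nullity stays at $t$ instead of rising. The chain $P$ is reversible with stationary distribution
\[\pi(j)=\pi(0)\prod_{i=1}^j\frac1{2^i-1}.\]
Euler's identity $\sum_{j\geq0}\prod_{i=1}^j(2^i-1)^{-1}=\prod_{i\geq1}(1+2^{-i})$ shows that $\pi(j)\sim\kappa2^{-\binom{j+1}{2}}$ as $j\to\infty$.

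\begin{lemma}\label{lem:mix}
There are constants $C$ and $0<\lambda<1$ such that
\begin{enumerate}[i.]
\item $P^m(j,j)\leq3^m2^{-m(j+1)/4}$ whenever $m\leq2j$; and
\item $|P^m(i,j)/\pi(j)-1|\leq C3^{i+j}\lambda^{m-i-j}$ whenever $m\geq i+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk of length $m$ from $j$ to $j$ has at least $h=\lceil m/2\rceil\leq j$ steps which do not go down. Counting from the end, the $a$th of these starts at level at least $j-a$, so it has probability at most $2^{-(j-a+1)}$. There are at most $3^m$ walks, and $\sum_{a=1}^h(j-a+1)\geq m(j+1)/4$. This proves~{\em i}.

The operator $P$ is a self-adjoint contraction on $L^2(\pi)$. In the natural orthonormal basis it is tridiagonal with entries $\sqrt{P(i,j)P(j,i)}$ tending to zero, so it is compact. As the chain is irreducible and aperiodic, its only eigenfunctions with eigenvalue $\pm1$ are constant. Hence $P$ has norm at most some $\lambda<1$ on the functions of mean zero. The function $f_j=P^j(j,\cdot)/\pi(\cdot)$ has mean 1, and reversibility and~{\em i}.\ give
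\[\|f_j\|^2=P^{2j}(j,j)/\pi(j)=O(9^j).\]
Now~{\em ii}.\ follows from $P^m(i,j)/\pi(j)-1=\langle f_i-1,P^{m-i-j}(f_j-1)\rangle$.
\end{proof}

\subsection{Away from the threshold}

Call a nonempty set $S\subseteq V$ a {\em solution} if $\nu(S)=t$. Let $E_S$ be this event, let $Z$ be the number of solutions, and put $\mu=2^n\pi(t)$. Singletons have $\nu\leq t$, and each added vertex changes $\nu$ by at most one. Hence a minimal nonempty set with $\nu(S)\geq t$ is a solution. By Theorem~\ref{thm:bpr} and Lemma~\ref{lem:model}, it suffices to prove that
\begin{equation}\label{eq:goal}
\Pr(Z=0\mid\mathcal N)=e^{-\mu}+o(1)
\end{equation}
along every sequence $t=t(n)$. We may pass to subsequences freely, so we assume that $\mu$ has a limit in $[0,\infty]$.

Allowing for the first step, we have $\Pr(E_S)\leq2P^{|S|}(t,t)$. If $t\geq n^{1/3}$, then Lemma~\ref{lem:mix} gives
\begin{equation}\label{eq:short}
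\sum_{m=1}^{2t}\binom nmP^m(t,t)\leq\sum_{m\geq1}(3n2^{-t/4})^m=o(1).
\end{equation}
It also gives $P^m(t,t)=O(9^t\pi(t))$ for $m\geq2t$. If $t>2\sqrt n$, it follows that $\E Z=o(1)+O(2^n9^t\pi(t))=o(1)$, and~\eqref{eq:goal} holds.

For the rest of the section, assume that $t\leq2\sqrt n$, and put $J=\lceil n^{3/5}\rceil$ and $L=\lceil n^{2/3}\rceil$. There are $2^{o(n)}$ sets of size at most $2L$. Therefore
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{m=1}^{2L}\binom nmP^m(t,t)=o(1+\mu).
\end{equation}
Indeed, for $t\geq n^{1/3}$ the preceding estimates give $\Sigma\leq o(1)+2^{o(n)}\pi(t)$, and for $t<n^{1/3}$ we have $\Sigma\leq2^{o(n)}$ and $\mu=2^{n-o(n)}$.

We write $\eta$ for any error term which is $O(2^{-Kn})$ for every fixed $K$, uniformly in the sets involved. Such terms remain negligible when summed over all tuples of sets of a fixed length. To exceed $J$, the nullity must rise from each of the levels $t,\ldots,J$. A union bound over the times of these steps gives, for each $S$,
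\begin{equation}\label{eq:tail}
\Pr(\nu(S)>J)\leq n^{J+1}\prod_{j=t}^J2^{-j}=\eta.
\end{equation}

\begin{lemma}\label{lem:peel}
The following estimates hold uniformly.
\begin{enumerate}[i.]
\item If an event $\mathcal E$ is determined by $\Omega[R\cup Q]$, where $R\subseteq V$, and $|S\setminus R|\geq L$, then $\Pr(\mathcal E\cap E_S)=(1+o(1))\pi(t)\Pr(\mathcal E)+\eta$.
\item If $|S\cap T|\geq L$, then $\Pr(E_S\cap E_T)\leq2\pi(t)P^{|S\triangle T|}(t,t)+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mix}, $P^m(i,j)=(1+o(1))\pi(j)$ uniformly for $i,j\leq J$ and $m\geq L-1$. For~{\em i}., condition on $\Omega[R\cup Q]$, discard the event $\nu(S\cap R)>J$, and add the vertices of $S\setminus R$ to $S\cap R$. For~{\em ii}., the nullities of $\Gamma_S$ and $\Gamma_T$ are independent given $\Gamma_{S\cap T}$. So, up to $\eta$, the probability is at most
\[\sum_j2\pi(j)P^{|S\setminus T|}(j,t)P^{|T\setminus S|}(j,t)=2\pi(t)P^{|S\triangle T|}(t,t),\]
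by reversibility.
\end{proof}

Taking $R=\emptyset$ in~{\em i}.\ and using~\eqref{eq:Sigma}, we obtain $\E Z=(1+o(1))\mu+o(1)$. This proves~\eqref{eq:goal} when $\mu\to0$.

Suppose that $\mu\to\infty$, and let $Z'$ count the solutions of size at least $n/4$, so that $\E Z'\sim\mu$. Apply~{\em i}.\ to the pairs with $|S\triangle T|\geq2L$ and~{\em ii}.\ to the other pairs. This gives
\[\E(Z'^2)\leq(1+o(1))\mu^2+2\mu(1+\Sigma)+o(1)=(1+o(1))\mu^2.\]
By Chebyshev's inequality, $\Pr(Z=0)\to0$, and again~\eqref{eq:goal} holds.

\subsection{At the threshold}

It remains to treat the case $\mu\to\mu_0\in(0,\infty)$, in which $\pi(t)=\Theta(2^{-n})$ and $t\sim\sqrt{2n}$. We will show that $Z$ is asymptotically Poisson. Lemma~\ref{lem:peel} does not handle a set covered by several others, and for that we need one more estimate.

\begin{lemma}\label{lem:block}
Fix $\delta>0$. Let $U_1$ and $U_2$ be disjoint subsets of $T\subseteq V$, each of size at least $\delta n$. If $\mathcal E$ is determined by the entries of $\Omega$ other than those between $U_1$ and $U_2$, then
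\[\Pr(\mathcal E\cap E_T)\leq2^{-n+o(n)}\Pr(\mathcal E)+\eta.\]
\end{lemma}

\begin{proof}
Choose distinct $v_1,\ldots,v_{2J}\in U_2$, and let $T_i=T\setminus\{v_{i+1},\ldots,v_{2J}\}$ for $0\leq i\leq2J$. Let $K_i$ be the space of vectors in $\ker\Gamma_{T_i}$ which vanish on $U_1$, and put $d=\lceil\log_2n\rceil$. The vectors of $K_i$ lie in $\ker\Gamma_{T_i\setminus U_1}$ and are orthogonal to $|U_1|$ further independent random columns. By~\eqref{eq:tail} and a union bound over $d$-dimensional subspaces,
\[\Pr(\dim K_i\geq d)\leq2^{dJ-d|U_1|}+\eta=\eta.\]
It therefore suffices to consider outcomes with $\nu(T_0)\leq J$ and $\dim K_i<d$ for all $i$.

Fix all entries except those between $U_1$ and $\{v_1,\ldots,v_{2J}\}$. This determines $\mathcal E$ and $\Gamma_{T_0}$. Reveal the remaining entries one vertex at a time. The nullity falls unless the new column is orthogonal to the current kernel. If $\nu(T_i)=j$ and $\dim K_i<d$, the kernel projects onto a space of dimension at least $j-d$ in the coordinates $U_1$. Hence the nullity fails to fall with probability at most $2^{d-j}$.

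A walk of length $2J$ from a level at most $J$ to level $t$ has at least $(J+t)/2\geq t$ steps which do not go down. Counting from the end, the $a$th of these starts at level at least $t-a$. Summing over walks, the conditional probability is at most
\[3^{2J}\prod_{a=1}^t2^{d-(t-a)}=3^{2J}2^{dt-\binom t2}=2^{-n+o(n)}.\qedhere\]
\end{proof}

Call a tuple $(S_1,\ldots,S_r)$ {\em typical} if each $S_i$ contains between one third and two thirds of every cell of the partition of $V$ generated by $S_1,\ldots,S_{i-1}$. The empty tuple is typical. All $2^r$ cells of a typical $r$-tuple have size at least $3^{-r}n$. By Chernoff's inequality, there is $\gamma_r>0$ such that at most $O(2^{(1-\gamma_r)n})$ sets $T$ extend a given typical $r$-tuple to a tuple which is not typical.

Let $Y_r$ count the typical $r$-tuples of solutions. Let $Y_r'$ count the tuples $(S_1,\ldots,S_r,T)$ of distinct solutions which are not typical although $(S_1,\ldots,S_r)$ is.

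\begin{lemma}\label{lem:moments}
For each fixed $r\geq0$, we have $\E(Y_r\mid\mathcal N)\to\mu_0^r$ and $\E Y_r'\to0$.
\end{lemma}

\begin{proof}
There are $(1-o(1))2^{rn}$ typical $r$-tuples. By Lemma~\ref{lem:peel}, each consists of solutions with probability $(1+o(1))\pi(t)^r$. To account for $\mathcal N$, consider the nullity of the alternating matrix $\Omega[R\cup Q]$ as $R$ grows. By the same bordering argument as before, it rises from $j$ with probability $2^{-j}$ and otherwise falls. This chain satisfies~\eqref{eq:tail}, is positive recurrent with period 2, and reaches 0 from any level at most $J$ in expected time $O(J)=o(L)$. Since $n+t$ is even, the convergence theorem for Markov chains gives a constant $p>0$ such that
\[\Pr(\mathcal N\mid\Omega[R\cup Q])=p+o(1)\]
whenever $|V\setminus R|\geq L$ and $\Omega[R\cup Q]$ has nullity at most $J$. Taking $R=\emptyset$ and $R=\bigcup_iS_i$ proves the first assertion.

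Now fix a tuple $(S_1,\ldots,S_r,T)$ which could be counted by $Y_r'$. As long as possible, remove from it a set having at least $L$ elements in none of the other remaining sets. By Lemma~\ref{lem:peel}, each removal accounts for a factor $(1+o(1))\pi(t)$ in the probability that all the sets are solutions, up to an error $\eta$. If $T$ is ever removed, then so is every $S_i$, by typicality, and the probability is $O(\pi(t)^{r+1})$. Otherwise, we are left with $T$ and the sets $S_i$ for $i$ in some index set $I$.

If $I=\emptyset$, then $1\leq|T|<L$, and the probability is $O(\pi(t)^rP^{|T|}(t,t))+\eta$. If $I=\{i\}$, then $1\leq|T\triangle S_i|<2L$, and Lemma~\ref{lem:peel} bounds the probability by $O(\pi(t)^rP^{|T\triangle S_i|}(t,t))+\eta$. Together these two cases contribute $O(\mu^r\Sigma)+o(1)=o(1)$ to $\E Y_r'$.

If $|I|\geq2$, choose distinct $i_1,i_2\in I$. For $a=1,2$, let $U_a$ consist of the elements of $T\cap S_{i_a}$ which lie in no other $S_i$ with $i\in I$. Since $S_{i_a}$ cannot be removed, $|U_a|\geq3^{-r}n-L$. No $S_i$ with $i\in I$ meets both $U_1$ and $U_2$. So Lemma~\ref{lem:block} applies to $\mathcal E=\bigcap_{i\in I}E_{S_i}$, an event of probability $O(\pi(t)^{|I|})$.

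Thus, when $|I|\geq2$ or $T$ is removed, the probability is at most $2^{-(r+1)n+o(n)}$. There are only $O(2^{(r+1-\gamma_r)n})$ tuples, so these cases also contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Only the case $\mu\to\mu_0\in(0,\infty)$ remains. Condition on $\mathcal N$. Since $\E Z$ is bounded, we may pass to a subsequence on which $Z$ converges in distribution to some $Z_\infty$. Fix $r\geq1$. By Lemma~\ref{lem:moments}, with probability tending to 1 we have $Y_0'=\cdots=Y_{r-1}'=0$, and hence $Y_r=Z(Z-1)\cdots(Z-r+1)$. Moreover,
\[Y_r^{1+1/r}\leq ZY_r=rY_r+Y_{r+1}+Y_r',\]
and the right side has bounded expectation. So $Y_r$ is uniformly integrable, and the $r$th factorial moment of $Z_\infty$ is $\mu_0^r$. These moments determine the Poisson distribution with mean $\mu_0$, which proves~\eqref{eq:goal}.
\end{proof}

The kernel of the adjacency matrix of a uniformly random graph has expected size at most 3. Theorem~\ref{thm:law} therefore implies that almost all graphs satisfy $\cb(G)=\mr(G)$. It also provides exceptional graphs of nullity $\sqrt{2n}+O(1)$. We have not determined the least possible nullity of an exceptional graph; Proposition~\ref{prop:two} and the Hamming bound show that it is at least $\log_2(n+1)$.

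\section{Computational complexity}\label{sec:hard}

We turn from typical graphs to arbitrary ones, beginning with an upper bound.

\begin{prop}\label{prop:alg}
Both $\mr(G)$ and $\cb(G)$ can be computed in time $2^{\mr(G)}n^{O(1)}$.
\end{prop}

\begin{proof}
Perform Gaussian elimination, choosing diagonal entries only when they are needed. If all off-diagonal entries of the current matrix vanish, the unique best diagonal is zero. Otherwise, take an off-diagonal entry $uv$ equal to 1. Either the diagonal entry at $u$ is 1, and we eliminate $u$; or it is 0, and for each value of the diagonal entry at $v$ we eliminate the invertible block on $\{u,v\}$. The Schur complement is symmetric with known off-diagonal entries and a free diagonal, and its rank is smaller by 1 or 2, respectively. The search up to total rank $k$ has $T(k)\leq T(k-1)+2T(k-2)+1$ nodes, so $T(k)=O(2^k)$. Trying $k=0,1,\ldots$ in turn, we list all matrices of minimum rank which fit $G$, and Theorem~\ref{thm:bpr} then gives $\cb(G)$.
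\end{proof}

For the lower bound, we need a way to force several diagonal entries to be equal. The Golay code supplies one.

\begin{lemma}\label{lem:golay}
There are a $7\times19$ matrix $X$ and a $5\times19$ matrix $Y$ over $\F$ such that $XX^T=0$, $XY^T=0$, $YY^T=I$, and any $s$ columns of $X$, with $1\leq s\leq9$, have rank greater than $s/2$.
\end{lemma}

\begin{proof}
The extended binary Golay code is self-dual, of length 24, dimension 12, and minimum distance 8~\cite{MS}. After reordering coordinates, it has a generator matrix $\left(\begin{smallmatrix}I&Y\\0&X\end{smallmatrix}\right)$ with $I$ of size 5. Self-duality gives the three identities. Suppose that some $s$ columns of $X$, with $1\leq s\leq9$, have rank $s-e$. Again by self-duality, the codewords supported on these coordinates and the first five form a space of dimension $e$. By the Griesmer bound, a subcode of dimension $1,2,3,4$ has support of size at least $8,12,14,15$, respectively. Hence $e\leq3$, and $s\geq1,3,7,9$ for $e=0,1,2,3$. In each case $s>2e$.
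\end{proof}

\begin{thm}\label{thm:hard}
Deciding whether $\cb(G)=\mr(G)$ is NP-complete. It remains NP-hard for bipartite graphs of bounded degree which are promised to satisfy $\mr(G)=\rank A(G)$. Under the Exponential Time Hypothesis, it cannot be decided for these graphs in time $2^{o(n)}$.
\end{thm}

\begin{proof}
For nonempty $G$, a nonempty set $S$ with $\rank(A+I_S)\leq\rank A$ certifies equality, so the problem is in NP. We reduce from satisfiability of a 3-CNF formula $\varphi$ in four steps.

\medskip\noindent\underline{Step 1: Equations.}
We construct a system over $\F$ which has a nonzero solution if and only if $\varphi$ is satisfiable. Each variable is designated {\em left} or {\em right}, and there are three types of equation:
\begin{enumerate}[(a)]
\item $z_1+\cdots+z_s=0$, where $s\leq4$ and all variables are on the same side;
\item $zw=0$, where $z$ is left and $w$ is right;
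\item $z=w$, where $z$ is left and $w$ is right.
\end{enumerate}
Take a left variable $g$ and a left variable $p_\ell$ for each literal $\ell$, and impose $p_\ell+p_{\bar\ell}=g$ and $p_\ell p_{\bar\ell}=0$. For each clause $\ell_1\vee\ell_2\vee\ell_3$, take new left variables $q_1,q_2,q_3$, and impose
\[q_1+q_2+q_3=g,\qquad q_iq_j=0\quad(i\neq j),\qquad q_ip_{\bar\ell_i}=0.\]
If $g=0$, all variables vanish. If $g=1$, the $p_\ell$ describe a truth assignment and the $q_i$ select a true literal in each clause.

Rewrite each equation $zz'=0$ as $z'=w$ and $zw=0$, with a new right variable $w$. Then give every occurrence of a variable its own copy on the same side, and equate consecutive copies by equations of type (a). Now each variable occurs in at most three equations, at most one of which has type (b) or (c).

\medskip\noindent\underline{Step 2: Ranks.}
To equations of types (a), (b), and (c), assign the matrices
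\[
(z_1+\cdots+z_s),\qquad
\begin{pmatrix}z&1&0\\1&w&1\\0&1&z\end{pmatrix},\qquad
(z)\oplus(w)\oplus\begin{pmatrix}z&1\\1&w\end{pmatrix}\oplus\begin{pmatrix}z&1\\1&w\end{pmatrix}.
\]
Their ranks are $0$, $2$, and $4$, respectively, when the equation holds, and one larger when it fails. The direct sum of all these matrices has the form $B+\sum_zzI_{T_z}$, where $|T_z|\leq5$ and each index lies in at most four sets $T_z$. Its rank is at least $\rank B$, with equality exactly at the solutions of the system. Place each index on the side of the variables in its diagonal entry. Then $B$ is the adjacency matrix of a bipartite graph with these sides.

\medskip\noindent\underline{Step 3: Independent coefficients.}
For each variable $z$, enlarge $B$ by seven zero rows and columns, indexed by a new set $W_z$ on the side of $z$. Form a group of 19 column vectors by placing the matrix $X$ of Lemma~\ref{lem:golay} in the rows $W_z$, the first $|T_z|$ rows of $Y$ in the rows $T_z$, and zeros elsewhere. The sum of $uu^T$ over this group is $I_{T_z}$. Give every vector $u$ in every group its own coefficient $\varepsilon_u\in\F$, and put
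\[B(\varepsilon)=B+\sum_u\varepsilon_uuu^T.\]

We claim that any $\varepsilon$ minimizing $\rank B(\varepsilon)$ is constant on each group. Suppose it is not constant on the group of $z$, and obtain $\varepsilon'$ by setting all coefficients of that group to their majority value. Then $B(\varepsilon)=B(\varepsilon')+UU^T$, where $U$ consists of $s$ vectors of the group and $1\leq s\leq9$. The rows $W_z$ of $B(\varepsilon')$ vanish, whereas those of $U$ have rank greater than $s/2$. So $\delta>s/2$ in Lemma~\ref{lem:syl}, and $\rank B(\varepsilon)>\rank B(\varepsilon')$. This proves the claim. By Step 2, the minimizers correspond bijectively to the solutions of the system, with $\varepsilon=0$ corresponding to the zero solution.

\medskip\noindent\underline{Step 4: The graph.}
Start with the graph whose adjacency matrix is $B$. For each of the $N$ vectors $u$, add a vertex $a_u$ adjacent to the support of $u$, and a vertex $b_u$ adjacent only to $a_u$. Triple every vertex other than the $b_u$, and call the result $G$. Each $u$ is supported on one side, so $G$ is bipartite. Its degrees are bounded by an absolute constant, and its order is linear in the number of variables and clauses of $\varphi$.

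By Lemma~\ref{lem:rigid}, a matrix of minimum rank fitting $G$ has zero diagonal on all the triples. Consider any fitting matrix with this property, and let $\varepsilon_u$ be its diagonal entry at $b_u$. Delete the repeated rows and columns of the triples, and eliminate the invertible blocks $\left(\begin{smallmatrix}0&1\\1&\varepsilon_u\end{smallmatrix}\right)$ on the pairs $\{a_u,b_u\}$. The Schur complement is $B(\varepsilon)$, so the matrix has rank $2N+\rank B(\varepsilon)$.

Thus $A(G)$ has minimum rank, and it is the only fitting matrix of that rank if and only if $\varphi$ is unsatisfiable. Theorem~\ref{thm:bpr} completes the reduction. Since the reduction has linear size, the last assertion follows from the sparsification lemma~\cite{IPZ}.
\end{proof}

\section{Forbidden induced subgraphs}\label{sec:forb}

A graph $F$ is a minimal forbidden induced subgraph for the property $\cb(G)\leq k$ if $\cb(F)>k$ and $\cb(F-v)\leq k$ for every vertex $v$. For odd $k$, this property coincides with $\mr(G)\leq k$, so we consider only even $k$, where the gap between the parameters matters. Example~\ref{ex:triple} gives minimal forbidden induced subgraphs on $3k$ vertices. Already the disjoint union of two copies of $K_{3,3}$, with $k=4$, violates the bound $2k+2$ conjectured in~\cite{BPR}. We show that these examples are exactly the largest ones.

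\begin{thm}\label{thm:forb}
Let $k\geq4$ be even. A minimal forbidden induced subgraph for the property $\cb(G)\leq k$ has at most $3k$ vertices. Those with exactly $3k$ vertices are the graphs obtained by tripling every vertex of a graph of order $k$ and rank $k$.
\end{thm}

\begin{proof}
We use two observations, valid for any symmetric matrix. Deleting an element lowers $\sigma$ by at most one. So, if $0\leq s\leq\sigma(W)$, a minimal subset of $W$ with $\sigma\geq s$ is rigid and has $\sigma=s$. Also, if $W$ is rigid and $w\in W$, then row $w$ is in the span of the rows indexed by $W\setminus\{w\}$, and $\sigma(W\setminus\{w\})=\sigma(W)-1$.

Let $F$ be a minimal forbidden induced subgraph, with vertex set $V$ of size $n$.

\medskip\noindent\underline{Case 1:} Suppose that $\mr(F)>k$.

We show that $n\leq2k+3<3k$. Fix a vertex $v$ and a matrix $M$ fitting $F$ with $\rank(M-v)\leq k$. Then $\rho(V\setminus\{v\})\leq k+1$. If $n\geq2k+4$, then $\sigma(V\setminus\{v\})\geq1$, so there is a nonempty rigid set $W$. Let $w\in W$. No subset of $W\setminus\{w\}$ has larger $\sigma$ than $W\setminus\{w\}$ itself. Lemma~\ref{lem:rigid}, applied to this set and the vertex $w$, shows that every matrix fitting $F-w$ has rank at least $\mr(F)>k$. This contradicts $\cb(F-w)\leq k$.

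\medskip\noindent\underline{Case 2:} Suppose that $\mr(F)\leq k$.

By Theorem~\ref{thm:bpr}, $F$ is exceptional and has rank $k$. Take $\rho$ and $\sigma$ with respect to $A=A(F)$. We claim that every rigid set $W$ is {\em closed}, meaning that its rows span no row indexed outside $W$. Suppose that they span row $v\notin W$. Then $F-v$ has rank $k$. For nonempty $S\subseteq V\setminus\{v\}$, Lemma~\ref{lem:rigid} gives
\[\rank((A+I_S)-v)\geq\rank(A+I_{S\setminus W})+\sigma(W)-\sigma(W\setminus S)>k,\]
since at least one of $S\setminus W$ and $S\cap W$ is nonempty. Hence $\cb(F-v)=k+1$, a contradiction.

A nonempty rigid set $W$ contains a rigid set $W'$ with $\sigma(W')=\sigma(W)-1$. As $W'$ is closed, $\rho(W')<\rho(W)$. By induction, every rigid set satisfies
\begin{equation}\label{eq:sr}
\sigma(W)\leq\rho(W).
\end{equation}
If $n\geq2k$, there is a rigid set with $\sigma=\sigma(V)=n-2k$. Therefore $n\leq3k$.

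For the case of equality, call a maximal set of vertices with equal rows a {\em class}. We show by induction on $s\geq1$ that a rigid set $W$ with $\sigma(W)=\rho(W)=s$, and thus with $|W|=3s$, is a union of classes of size 3. No row is zero, because the empty set is closed. So, for $s=1$, the three rows of $W$ are equal, and they form a class because $W$ is closed.

Let $s\geq2$. For each $w\in W$, choose a rigid set $W_w\subseteq W\setminus\{w\}$ with $\sigma(W_w)=s-1$. By~\eqref{eq:sr} and closedness, $\rho(W_w)=s-1$, so $W_w$ is a union of $s-1$ classes of size 3. Fix $w\in W$ and $w'\in W_w$. The set $W_{w'}$ omits the class of $w'$, and by counting it contains the rest of $W$. Thus $W=W_w\cup W_{w'}$, which completes the induction.

If $n=3k$, a rigid set with $\sigma=k$ has $\rho=k$ by~\eqref{eq:sr}, and so it equals $V$. Hence $V$ consists of $k$ classes of size 3. Vertices with equal rows are nonadjacent and have the same neighbors, so $F$ is obtained by tripling every vertex of a graph of order $k$ and rank $k$. The converse is Example~\ref{ex:triple}.
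\end{proof}

For $k=2$, the list in~\cite{BPR} shows that the largest order is again $3k=6$. We can therefore add a local condition to the characterization of exceptional graphs.

\begin{cor}
A nonempty graph $G$ of rank $k$ satisfies $\cb(G)=\mr(G)+1$ if and only if it has an induced subgraph $F$ on at most $3k$ vertices with $\cb(F)>k$. For every even $k\geq2$, the number $3k$ is best possible.
\end{cor}

\begin{proof}
If $G$ is exceptional, then $\cb(G)=k+1$, and we take for $F$ a minimal induced subgraph with $\cb(F)>k$. Conversely, such an $F$ gives $\cb(G)>k\geq\mr(G)$. Example~\ref{ex:triple} shows that $3k$ cannot be lowered.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} T. W. Anderson and H. Rubin. Statistical inference in factor analysis. In {\em Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~5, 111--150, 1956.

\bibitem{BtB} P. A. Bekker and J. M. F. ten Berge. Generic global identification in factor analysis. {\em Linear Algebra Appl.}, 264:255--263, 1997.

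\bibitem{BH} R. Brijder and H. J. Hoogeboom. Nullity invariance for pivot and the interlace polynomial. {\em Linear Algebra Appl.}, 435:277--288, 2011.

\bibitem{BPR} C. Buchanan, C. Purcell, and P. Rombach. Subgraph complementation and minimum rank. {\em Electron. J. Combin.}, 29(1):P1.38, 2022. arXiv:2101.06180.

\bibitem{DK} G. Ding and A. Kotlov. On minimal rank over finite fields. {\em Electron. J. Linear Algebra}, 15:210--214, 2006.

\bibitem{FL} S. Friedland and R. Loewy. On the minimum rank of a graph over finite fields. {\em Linear Algebra Appl.}, 436:1710--1720, 2012.

\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? {\em J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem{Kogan} E. Kogan. On the rank of $\mathbb{Z}_2$-matrices with free entries on the diagonal. arXiv:2104.10668, 2021.

\bibitem{Mac} F. J. MacWilliams. Orthogonal matrices over finite fields. {\em Amer. Math. Monthly}, 76:152--164, 1969.

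\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane. {\em The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{Peeters} R. Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. {\em Combinatorica}, 16:417--431, 1996.

\bibitem{PST} M. Pouzet, H. Si Kaddour, and B. D. Thatte. On the Boolean dimension of a graph and other related parameters. {\em Discrete Math. Theor. Comput. Sci.}, 23(2), paper 5, 2022. arXiv:2105.00206.

\end{thebibliography}

\end{document}
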